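# Moduli of rank two isometric immersions in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florit and de Freitas described the codimension two isometric immersions of a hyperbolic rank two manifold by pairs of functions of one variable satisfying a nonlinear equation. We show that, once compositions are discarded, the problem is finite dimensional and algebraic in every codimension $p$. The moduli space of rank two immersions is a semialgebraic set of positive definite $p\times p$ matrices, and the resulting dimension bound $p(p+1)/2$ is sharp for every $p$. For $p=2$ we characterize the manifolds that attain it. They include the examples of Florit and de Freitas, whose honest deformations depend on three parameters and not, as was believed, on one.

## 1. Introduction

All objects are smooth and all statements are local. Let $M^n$, $n\ge3$, be a Riemannian manifold of *rank two*: the nullity $\Gamma$ of its curvature tensor has dimension $n-2$. The distribution $\Gamma$ is totally geodesic. Its splitting tensor is
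$$C_TW=-(\nabla_WT)_{\Gamma^\perp},\qquad T\in\Gamma,\ W\in\Gamma^\perp .$$
We call $M$ *hyperbolic* if $\Gamma^\perp=L_1\oplus L_2$ for two line fields invariant under all $C_T$, and at each point some $C_T$ is not a multiple of the identity. The nowhere flat hyperbolic submanifolds of [FF] have this property on an open dense set.

An isometric immersion $f:M^n\to\mathbb R^{n+p}$ has *rank two* if the nullity of its second fundamental form $\alpha$ is $\Gamma$. It is a *composition* if it factors through an isometric immersion of an open subset of $\mathbb R^{n+r}$ with $r<p$. For $p=2$, an immersion that is nowhere a composition automatically has rank two ([DF]; see [FF, Proposition 4]). A deformation $\hat f$ of $f$ is *honest* if it is nowhere a composition and the pair $f,\hat f$ nowhere extends to isometric immersions of a common manifold of larger dimension.

### Previous results

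For $p=1$, Sbrana [S] and Cartan [C] showed that a deformable hyperbolic hypersurface has either exactly two immersions or a one-parameter family; see [DFT1].

For $p=2$, the best known result is the main theorem of Florit and de Freitas [FF, Theorem 21]. It identifies the hyperbolic immersions with the pairs of functions $U(u),V(v)$ that satisfy some inequalities and one nonlinear equation in $(u,v)$. Dajczer, Florit and Tojeiro [DFT2] had given a similar description when $M$ is also a hypersurface. Neither result bounds the size of the solution set.

The only honestly deformable examples in [FF] are the submanifolds of intersection type with shared dimension two (see §6). According to [FF, Theorem 33], their honest deformations form a one-parameter family. This statement is used again in [G, Theorem 1.2(3)].

For larger $p$, Guajardo [G] described the genuine deformations in codimension $p$ of generic hypersurfaces of rank $p+1$. I know of no description of the moduli space for hyperbolic rank two manifolds when $p\ge3$.

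### New results

Let $Y_i$ span $L_i$. Call a rank two immersion *nondegenerate* at a point if, for both $i=1$ and $i=2$, the vectors
$$(\nabla^\perp_{Y_i})^k\,\alpha(Y_i,Y_i),\qquad 0\le k<p,$$
form a basis of the normal space. Let $\mathcal M_p(o)$ be the set of congruence classes of germs at $o\in M$ of nondegenerate rank two immersions into $\mathbb R^{n+p}$.

In §2 we attach to the metric four functions $\beta,\gamma,F,G$ of two variables. To each germ we attach the Gram matrix $X$ of the first basis above, suitably normalized. It lies in the cone $\mathrm{Sym}_p^+$ of positive definite matrices.

**Theorem A.** *Let $M^n$ be hyperbolic and $p\ge1$.*

1. *A rank two immersion into $\mathbb R^{n+p}$ is nondegenerate on an open dense set if and only if it maps no nonempty open set into a flat hypersurface. In particular, this holds if it is nowhere a composition.*
2. *For every $o$, the map $X:\mathcal M_p(o)\to\mathrm{Sym}_p^+$ is injective. Thus a nondegenerate germ is determined, up to congruence, by its $(p+1)$-jet at $o$.*
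3. *There are polynomials $\Pi_0,\dots,\Pi_m$ in the entries of $X$ and finitely many derivatives of $\beta,\gamma,F,G$, depending only on $p$, such that for $o$ in an open dense set the image of this map is*
$$\{X\in\mathrm{Sym}^+_p:\ \Pi_0\ne0,\ \ \Pi_1=\dots=\Pi_m=0\}.$$
*So $\mathcal M_p(o)$ is semialgebraic of dimension at most $p(p+1)/2$. For fixed $p$, only finitely many homeomorphism types occur as $n$, $M$ and such $o$ vary. In particular, when $\mathcal M_p(o)$ is finite, its cardinality is bounded in terms of $p$ alone.*

Call $M$ *maximally deformable in codimension $p$* if $\mathcal M_p(o)$ has nonempty interior in $\mathrm{Sym}_p^+$ for every $o$.

**Theorem B.**

1. *For all $p\ge1$ and $n\ge p+2$ there is a hyperbolic $M^n$ with $\mathcal M_p(o)=\mathrm{Sym}_p^+$ for every $o$. These immersions are nowhere compositions.*
2. *A submanifold $f:M^n\to\mathbb R^{n+2}$ of intersection type with shared dimension $p\geq2$ is maximally deformable in codimension $p$ on an open dense set. Such submanifolds exist whenever $n\ge\max(3,p-2)$. If $p=2$, then locally on that set $f$ has a three-parameter family of pairwise noncongruent honest deformations.*

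The last assertion corrects [FF, Theorem 33]; see Remark 6.1.

For $p=2$ we determine all the extremal cases. Formula (7.1) below defines, explicitly in terms of $\beta,\gamma,F,G$, a connection $D$ and a bilinear form $Q$ on a plane bundle with area form $[\ ,\ ]$. Define the function $\kappa$ by $Q(\sigma,\tau)-Q(\tau,\sigma)=\kappa[\sigma,\tau]$.

**Theorem C.** *Suppose that $Q$ has constant rank. Then $M$ is maximally deformable in codimension two if and only if, locally, one of the following holds.*

* **(I)** *$Q=\frac\kappa2[\ ,\ ]$ with $\kappa\neq0$, and $(\ln|\kappa|)_{uv}=-2\kappa$.*
* **(II)** *$Q=h\,\theta_1\otimes\theta_2\neq0$ with $D_v\theta_1=D_u\theta_2=0$, and $(\ln|h|)_{uv}=\kappa/2$.*

*Both cases occur in every dimension $n\ge3$.*

As in [FF], we treat only hyperbolic manifolds. For $p\ge3$, rank two is a hypothesis on the immersion.

## 2. Reduction to two variables

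Passing to the leaf space of $\Gamma$ is the method of [DFT2] and [FF]. We need an intrinsic version that works in any codimension. Write $(\xi\wedge\eta)\zeta=\langle\eta,\zeta\rangle\xi-\langle\xi,\zeta\rangle\eta$.

**Lemma 2.1.** *Near any point there are coordinates $(u,v,t)$ on a box, with $\ker du=\Gamma\oplus L_2$ and $\ker dv=\Gamma\oplus L_1$. There are also nowhere zero multiples $e_1,e_2$ of $\operatorname{grad}u,\operatorname{grad}v$, parallel along $\Gamma$, such that*
$$\nabla_ve_1=\beta e_2,\qquad\nabla_ue_2=\gamma e_1,\qquad R(\partial_u,\partial_v)=F\,e_1\wedge e_2,\qquad\langle e_1,e_2\rangle=G,$$
*where $\beta,\gamma,F,G$ depend only on $(u,v)$ and $F\ne0$.*

*Proof.* For $T,T'\in\Gamma$, the identity $R(T',\cdot)T=0$ gives
$$\nabla_{T'}(C_T)=C_TC_{T'}+C_{\nabla_{T'}T}.$$
Let $J$ be $1$ on $L_1$ and $-1$ on $L_2$. Taking $C_T$ nonscalar, we see that $\nabla_{T'}J$ commutes with $J$. It also anticommutes with $J$, so it vanishes. Thus each $L_i$ is parallel along $\Gamma$. Since $L_i$ is invariant under the splitting tensor, $\Gamma\oplus L_i$ is involutive. This gives the coordinates.

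First take $e_1,e_2$ of unit length. They are parallel along $\Gamma$. For $T\in\Gamma$ we have $\nabla_vT\in\Gamma\oplus L_2=e_1^\perp$, so $\nabla_ve_1$ lies in $\Gamma^\perp=\operatorname{span}(e_1,e_2)$. Its coefficients do not depend on $t$, because $\nabla_t$ commutes with $\nabla_v$. Multiplying $e_1$ by a positive function of $(u,v)$ removes the $e_1$-component. We treat $e_2$ in the same way.

Finally, $R(\partial_u,\partial_v)$ is nonzero and skew, annihilates $\Gamma$, and commutes with $\nabla_t$. So it has the stated form. ∎

Let $f$ have rank two. The Codazzi equation gives $\alpha(C_TW,W')=\alpha(W,C_TW')$, hence $\alpha(L_1,L_2)=0$. So there are normal fields $a,b$ with
$$\alpha(W,W')=du(W)\langle e_1,W'\rangle\,a+dv(W)\langle e_2,W'\rangle\,b.\tag{2.1}$$

**Proposition 2.2.** *Congruence classes of germs of rank two immersions into $\mathbb R^{n+p}$ correspond bijectively to isomorphism classes of germs of quadruples $(N,\nabla,a,b)$. Here $N$ is a Euclidean vector bundle of rank $p$ over the $(u,v)$-plane, $\nabla$ is a metric connection, and*
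$$\langle a,b\rangle=F,\qquad\nabla_va=\gamma b,\qquad\nabla_ub=\beta a,\qquad[\nabla_u,\nabla_v]=G\,a\wedge b.\tag{2.2}$$

*Proof.* The Gauss, Codazzi and Ricci equations for (2.1) say that the connection $\nabla+du\;a\wedge e_1+dv\;b\wedge e_2$ on $TM\oplus N$ is flat.

The curvature components involving some $\partial_t$ vanish exactly when $\nabla_ta=\nabla_tb=0$ and $R^\perp(\partial_t,\cdot)=0$. This means that $(N,\nabla,a,b)$ is pulled back from the $(u,v)$-plane. The remaining component is
$$(F-\langle a,b\rangle)\,e_1\wedge e_2+(\nabla_ub-\beta a)\wedge e_2-(\nabla_va-\gamma b)\wedge e_1+\big(R^\perp(\partial_u,\partial_v)-G\,a\wedge b\big).$$
It vanishes exactly when (2.2) holds. Now apply the fundamental theorem of submanifolds. The resulting immersion has rank two, since $F\neq0$ forces $a,b\ne0$. ∎

For a solution of (2.2) put
$$a_i=\nabla_u^ia,\quad b_j=\nabla_v^jb,\quad x_{ij}=\langle a_i,a_j\rangle,\quad y_{ij}=\langle b_i,b_j\rangle,\quad z_{ij}=\langle a_i,b_j\rangle.$$
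Let $X=(x_{ij})$ and $Z=(z_{ij})$, with $0\le i,j<p$. Nondegeneracy means that $(a_i)_{i<p}$ and $(b_j)_{j<p}$ are both bases, that is, $\det Z\ne0$.

In Lemma 2.1 we may reparametrize $u$ and $v$, and multiply $e_1$ by a function of $u$ and $e_2$ by a function of $v$. This changes $X(o)$ by a linear automorphism of $\mathrm{Sym}_p^+$ that does not depend on the immersion.

## 3. Finite determinacy

The key fact is that the mixed products $z_{ij}$ are determined by pure products of strictly lower order.

Let $\mathcal R$ be the polynomial ring over $\mathbb Q$ in $\beta,\gamma,F,G$ and all their partial derivatives, regarded as indeterminates. We say that a quantity *lies in $\mathcal P_{ij}$* if one fixed polynomial over $\mathcal R$ in
$$x_{kl}\ \ (k,l<i)\qquad\text{and}\qquad y_{kl}\ \ (k,l<j)$$
gives its value for all solutions of (2.2).

**Lemma 3.1.**

1. *$\nabla_va_i$ is a combination of $a_0,\dots,a_{i-1},b$ with coefficients in $\mathcal P_{i0}$. Likewise, $\nabla_ub_j$ is a combination of $b_0,\dots,b_{j-1},a$ with coefficients in $\mathcal P_{0j}$.*
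2. *$z_{ij}$ lies in $\mathcal P_{ij}$.*

*Proof.* Clearly $\partial_u\mathcal P_{i0}\subset\mathcal P_{i+1,0}$. Since $z_{00}=F$ and $z_{i+1,0}=\partial_uz_{i0}-\beta x_{i0}$, we get $z_{i0}\in\mathcal P_{i0}$. The first half of (1) now follows by induction from $\nabla_va=\gamma b$, $\nabla_ub=\beta a$ and
$$\nabla_va_{i+1}=\nabla_u\nabla_va_i-G(z_{i0}\,a-x_{i0}\,b).$$
The second half is symmetric.

By (1), $\partial_vx_{kl}\in\mathcal P_{i0}$ for $k,l<i$. Hence $\partial_v\mathcal P_{ij}\subset\mathcal P_{i,j+1}$. We prove (2) by induction on $j$, using
$$z_{i,j+1}=\partial_vz_{ij}-\langle\nabla_va_i,b_j\rangle.$$
By (1), the last term is a combination of the $z_{kj}$ with $k<i$ and of $y_{0j}$, with coefficients in $\mathcal P_{i0}$. So both terms lie in $\mathcal P_{i,j+1}$. ∎

**Proof of Theorem A(2).** Suppose that $a_0,\dots,a_{p-1}$ is a basis, and let $Z_j$ be the $j$-th column of $Z$. Then $b_j$ has coordinates $X^{-1}Z_j$, so
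$$y_{kl}=Z_k^\top X^{-1}Z_l .$$
By Lemma 3.1, $Z_j$ is a polynomial in $X$ and the $y_{kl}$ with $k,l<j$. By induction on $j$, the entries of $Z$ and the $y_{kl}$ with $k,l<p$ are given by universal elements of $\mathcal R[X,1/\det X]$. By Lemma 3.1 again, so are $z_{p0},\dots,z_{p,p-1}$. Regarding $Z$ as this universal function of $X$, put
$$\mathcal S=\mathcal R[X,\,1/\det X,\,1/\det Z].$$

For a nondegenerate solution write
$$\nabla_ua_i=\sum_kK_{ik}a_k,\qquad\nabla_va_i=\sum_kK'_{ik}a_k\qquad(0\le i,k<p).$$
Then $K$ is the companion matrix with last row $(z_{p0},\dots,z_{p,p-1})Z^{-1}$. The matrix $K'$ is given by Lemma 3.1(1) and the coordinates $X^{-1}Z_0$ of $b$. Thus $K$ and $K'$ are universal matrices over $\mathcal S$. Since $\nabla$ is metric,
$$X_u=KX+XK^\top,\qquad X_v=K'X+XK'^\top.\tag{3.1}$$

By uniqueness for ordinary differential equations, the value of $X$ at one point determines $X$ nearby. In the frame $(a_i)$, the function $X$ determines the metric, the connection, $a$ and $b$. Proposition 2.2 finishes the proof. ∎

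For $p=1$, (3.1) is the classical Sbrana–Cartan system.

## 4. Degenerate immersions are compositions

**Proof of Theorem A(1).** Nondegeneracy is an open condition, so it suffices to prove the two claims below.

*Claim 1. If $f$ is degenerate on a nonempty open set, it maps a smaller open set into a flat hypersurface.*

After shrinking, and by symmetry, we may assume that for some $r<p$ the fields $a_0,\dots,a_{r-1}$ are independent and span a bundle $\mathcal A$ containing $a_r$. Then $\mathcal A^\perp\subset N$ is orthogonal to $a$ and parallel in the $u$- and $t$-directions. As a subspace of $\mathbb R^{n+p}$, it therefore depends only on $v$.

If $b\in\mathcal A$ everywhere, Lemma 3.1(1) shows that $\mathcal A^\perp$ is constant. Then the image of $f$ lies in a hyperplane.

Otherwise, near some point there is a unit field $\xi(v)\in\mathcal A^\perp$ with $\langle\xi,b\rangle\ne0$. From $\langle df,\xi\rangle=0$ we get $\langle f,\xi\rangle=c(v)$ for some function $c$, and then
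$$\langle f,\xi'\rangle=c',\qquad\langle f,\xi''\rangle-c''=\langle\alpha(\partial_v,\partial_v),\xi\rangle\ne0 .$$
By the implicit function theorem, the equation $\langle y,\xi'(w)\rangle=c'(w)$ locally defines a function $w(y)$ on $\mathbb R^{n+p}$ with $w\circ f=v$. The function $\langle y,\xi(w(y))\rangle-c(w(y))$ vanishes along $f$ and has gradient $\xi(w(y))$. Its zero set is a hypersurface whose Gauss map has rank at most one, so it is flat.

*Claim 2. A nondegenerate immersion maps no open set into a flat hypersurface.*

Suppose that it does. Let $\xi$ be the unit normal of the hypersurface, restricted to a slice $t=\mathrm{const}$. Then $\xi_u$ and $\xi_v$ are linearly dependent. Their components tangent to $M$ are $-\langle\xi,a\rangle e_1$ and $-\langle\xi,b\rangle e_2$. After shrinking, and by symmetry, we may assume $\xi\perp a$.

If $\xi_u\equiv0$, then $\xi\perp a_i$ for all $i$, a contradiction. So $\xi_v=\lambda\xi_u$ on some open set, and there $\xi\perp b$ too. If $\xi\perp a,b_0,\dots,b_j$, then Lemma 3.1(1) gives
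$$\langle\xi,b_{j+1}\rangle=-\langle\xi_v,b_j\rangle=-\lambda\langle\xi_u,b_j\rangle=\lambda\langle\xi,\nabla_ub_j\rangle=0 .$$
Hence $\xi\perp b_j$ for all $j$, again a contradiction. ∎

## 5. Algebraicity

Extend the derivations $\partial_u,\partial_v$ of $\mathcal R$ to derivations $\delta_u,\delta_v$ of $\mathcal S$, taking $\delta_uX$ and $\delta_vX$ to be the right sides of (3.1). By *data* we mean smooth functions $\beta,\gamma,F,G$ on a nonempty open set $O\subset\mathbb R^2$. Given data, the elements of $\mathcal S$ become functions, and $\delta_u,\delta_v$ become vector fields, on
$$\Omega_O=\{(u,v,X)\in O\times\mathrm{Sym}^+_p:\ \det Z\ne0\}.$$

A solution $X$ of (3.1) with graph in $\Omega_O$ defines a candidate quadruple. Take the trivial bundle with frame $(a_i)$ and metric $X$, the metric connection given by $K,K'$, the section $a=a_0$, and the section $b$ with coordinates $X^{-1}Z_0$.

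For this quadruple, (2.2) says that finitely many universal elements of $\mathcal S$ vanish on the graph of $X$. Let $I_0\subset\mathcal S$ be the ideal generated by these elements and by the entries of $[\delta_u,\delta_v]X$. Let $I_{j+1}$ be generated by $I_j$, $\delta_uI_j$ and $\delta_vI_j$. Each $I_j$ is finitely generated, and it vanishes along every nondegenerate solution of (2.2).

Call the data *$j$-stable* on $O$ if the generators of $I_{j+1}$ are combinations of those of $I_j$ with coefficients in $C^\infty(\Omega_O)$.

**Lemma 5.1.** *If the data are $j$-stable on $O$, then every zero $(u_0,v_0,X_0)\in\Omega_O$ of $I_j$ comes from a germ of a nondegenerate solution of (2.2).*

*Proof.* Along the integral curves of $\delta_u$ and $\delta_v$, the generators of $I_j$ satisfy homogeneous linear differential equations. So their common zero set is invariant under both flows.

Starting from $X_0$, solve the first equation of (3.1) along $v=v_0$, and then the second along each line $u=\mathrm{const}$. The graph of the resulting function $X$ lies in the zero set of $I_j$. The defect $\Theta=X_u-\delta_uX$ vanishes on $v=v_0$ and satisfies
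$$\Theta_v=\frac{\partial(\delta_vX)}{\partial X}\,\Theta+[\delta_u,\delta_v]X=\frac{\partial(\delta_vX)}{\partial X}\,\Theta .$$
Hence $\Theta=0$, and (3.1) holds.

Since $I_0$ vanishes on the graph, the candidate quadruple solves (2.2). Its frame is $a_i=\nabla_u^ia$, because $K$ is a companion matrix. So its matrix $Z$ is given by the universal formula of §3 and is invertible. ∎

We use the Ritt–Raudenbush basis theorem [K, Chapter III]: the radical differential ideals of $\mathcal R$ satisfy the ascending chain condition.

**Lemma 5.2.** *There is an integer $k=k(p)$ such that any data are $j$-stable, for some $j\le k$, on some nonempty open subset of their domain.*

*Proof.* Call a radical differential ideal $\mathfrak a\subset\mathcal R$ *good* if such a $k$ exists for the class of data on which $\mathfrak a$ vanishes identically. We show that every $\mathfrak a$ is good; the lemma is the case $\mathfrak a=0$. Note that the elements of $\mathcal R$ that vanish identically on given data form a radical differential ideal.

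Suppose not, and let $\mathfrak a$ be maximal among those that are not good. It is proper, since $\mathcal R$ is vacuously good.

Suppose that $gh\in\mathfrak a$ with $g,h\notin\mathfrak a$. If $\mathfrak a$ vanishes on some data, then $g$ or $h$ vanishes on a nonempty open subset. The radical differential ideals generated by $\mathfrak a,g$ and by $\mathfrak a,h$ are good by maximality. So $\mathfrak a$ is good, a contradiction. Hence $\mathfrak a$ is prime.

Let $\mathbb K$ be the fraction field of $\mathcal R/\mathfrak a$. The ring $\mathcal S\otimes_{\mathcal R}\mathbb K$ is Noetherian, so for some $j$ the ideals $I_j$ and $I_{j+1}$ generate the same ideal in it. Clearing denominators gives $g\in\mathcal R\setminus\mathfrak a$ with
$$g\,I_{j+1}\subset I_j+\mathfrak a\mathcal S .$$
Consider data on which $\mathfrak a$ vanishes. They are $j$-stable wherever $g\neq0$. If instead $g\equiv0$, the radical differential ideal generated by $\mathfrak a$ and $g$ vanishes on them, and that ideal is good. So $\mathfrak a$ is good, a contradiction. ∎

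**Proof of Theorem A(3).** Apply Lemma 5.2 to every open subset of the domain. Near each point of an open dense set, the data are then $j$-stable for some $j\le k$. Over such a point, Lemma 5.1 gives
$$\mathcal M_p(o)\subset\{I_k=0\}\subset\{I_j=0\}\subset\mathcal M_p(o).$$
Take $\Pi_0$ to be the numerator of $\det Z$, and $\Pi_1,\dots,\Pi_m$ the numerators of generators of $I_k$.

These polynomials involve only finitely many derivatives of the data. So all these sets $\mathcal M_p(o)$ are fibres of a single semialgebraic map. By Hardt's triviality theorem [BCR, §9.3], the fibres of a continuous semialgebraic map fall into finitely many homeomorphism types. ∎

## 6. Sharpness

We first record a test for hyperbolicity. Suppose that $M$ has rank two, that $\Gamma=\ker du\cap\ker dv$, and that $h_1du$ and $h_2dv$ are parallel along $\Gamma$, with $h_1h_2\neq0$. Then
$$du(C_TW)=\operatorname{Hess}u(T,W)=-T(\ln|h_1|)\,du(W),$$
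and similarly for $dv$. Therefore:

> $(*)$ $M$ is hyperbolic wherever $h_1/h_2$ has nonzero derivative along $\Gamma$.

### Proof of Theorem B(1)

Let $\phi(u)=(1,u,\dots,u^{p-1})$ and $\psi(v)=(1,v,\dots,v^{p-1})$ in $\mathbb R^p\subset\mathbb R^{n-2}$. Near the origin of $\mathbb R^2\times\mathbb R^{n-2}$ take the metric
$$h_1^2\,du^2+h_2^2\,dv^2+|dt|^2,\qquad h_1=1+\langle t,\phi(u)\rangle,\quad h_2=1-\langle t,\psi(v)\rangle .$$
In the orthonormal frame $e_1=\partial_u/h_1$, $e_2=\partial_v/h_2$, $\partial_{t_i}$, the Levi-Civita connection is
$$\nabla_u=\partial_u+e_1\wedge\phi,\qquad\nabla_v=\partial_v-e_2\wedge\psi,\qquad\nabla_{t_i}=\partial_{t_i}.$$
The only curvature component is $R(\partial_u,\partial_v)=\langle\phi,\psi\rangle\,e_1\wedge e_2$. By $(*)$ the manifold is hyperbolic, with $\beta=\gamma=G=0$ and $F=\langle\phi,\psi\rangle$.

Now (2.2) says that $N$ is flat and that, in a parallel frame, $a=a(u)$, $b=b(v)$ and $\langle a,b\rangle=F$. For each $S\in\mathrm{Sym}_p^+$,
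$$a=S^{1/2}\phi,\qquad b=S^{-1/2}\psi$$
is a nondegenerate solution. (This is the classical device for bending translation surfaces.) It has $x_{ij}=\langle S\phi^{(i)},\phi^{(j)}\rangle$, so every $X\in\mathrm{Sym}_p^+$ occurs.

Any solution of (2.2) has $z_{ij}=\partial_u^i\partial_v^jF$, and this matrix is invertible for $0\le i,j<p$. So no open subset has a rank two immersion in codimension less than $p$. If one of our immersions $f$ were a composition $h\circ g$, then $\alpha_g$ would be a component of $\alpha_f$. Thus $g$ would have rank two and codimension less than $p$, which is impossible. ∎

### Proof of Theorem B(2)

A rank two immersion $f:M^n\to\mathbb R^{n+2}$ of a hyperbolic manifold is of *intersection type* if its normal space has a basis of unit vectors $\nu_1(u),\nu_2(v)$, each depending on one variable. These are the normals of two flat hypersurfaces that meet along $M$ ([DFT1], [FF, §9]). The *shared dimension* is the least number of terms needed to write $\langle\nu_1,\nu_2\rangle$ locally as a sum of products of a function of $u$ and a function of $v$ [FF, Lemma 10].

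If the shared dimension is $p$ everywhere, then locally
$$\langle\nu_1,\nu_2\rangle=-\langle\phi(u),\psi(v)\rangle$$
for curves $\phi,\psi$ in $\mathbb R^p$. Their Wronskians are nonzero on an open dense set, since otherwise fewer terms would suffice somewhere. We work on that set.

Let $(N,\nabla,a,b)$ be the solution of (2.2) given by $f$. Since $\partial_v\nu_1=\partial_u\nu_2=0$, we have $b\perp\nu_1$ and $a\perp\nu_2$. Then $\langle a,\nu_1\rangle$ is a nowhere zero function of $u$ alone, and similarly for $\langle b,\nu_2\rangle$ and $v$. Rescaling $e_1,e_2$, we may assume that both equal $-1$.

*Construction.* Give $N\oplus\mathbb R^p$ the sum of $\nabla$ and the trivial connection. For $S\in\mathrm{Sym}_p^+$ put
$$\eta_1=(\nu_1,S^{1/2}\phi),\qquad\eta_2=(\nu_2,S^{-1/2}\psi),\qquad m_i=|\eta_i|^2 .$$
Then $\eta_1\perp\eta_2$ and $\nabla_v\eta_1=\nabla_u\eta_2=0$. Let $\hat N=\{\eta_1,\eta_2\}^\perp$, a bundle of rank $p$, with the projected connection $\hat\nabla$. The projections of $a,b$ to $\hat N$ are
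$$\hat a=a+\eta_1/m_1,\qquad\hat b=b+\eta_2/m_2 .$$
They satisfy $\hat\nabla_v\hat a=\gamma\hat b$, $\hat\nabla_u\hat b=\beta\hat a$ and
$$|\hat a|^2=|a|^2-1/m_1,\qquad\langle\hat a,\hat b\rangle=F,\qquad|\hat b|^2=|b|^2-1/m_2.\tag{6.1}$$
For a section $\zeta$ of $\hat N$ we have $\nabla_u\zeta-\hat\nabla_u\zeta\in\mathbb R\eta_1$ and $\nabla_v\zeta-\hat\nabla_v\zeta\in\mathbb R\eta_2$. These two lines are orthogonal. By the Gauss equation for a subbundle, the curvature of $\hat\nabla$ is therefore the projection of $G\,a\wedge b$, namely $G\,\hat a\wedge\hat b$. So (2.2) holds, and we obtain an immersion $f_S$ in codimension $p$.

*Nondegeneracy.* The projection $\pi:\hat N\to\mathbb R^p$ is an isomorphism. We have $\pi\hat a=S^{1/2}\phi/m_1$, and $\pi\hat\nabla_u\zeta\equiv\partial_u(\pi\zeta)$ modulo $S^{1/2}\phi$. Hence the $\pi\hat a_i$ with $i<p$ span the same space as the $S^{1/2}\phi^{(i)}$ with $i<p$, which is $\mathbb R^p$. The same argument applies to $\hat b$.

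*The congruence class of $f_S$ determines $S$.* By (6.1) it determines $m_1$. Since $a$ spans the orthogonal complement of $\nu_2$ in $N$, we have $\nabla_ua=\lambda a$, with $\lambda$ independent of $S$. Hence the $\hat N$-component of $\nabla_u\eta_1$ is $w=m_1(\hat\nabla_u\hat a-\lambda\hat a)$, and
$$\nabla_u\eta_1=w+\frac{m_1'}{2m_1}\eta_1,\qquad\nabla_u\zeta=\hat\nabla_u\zeta-\frac{\langle\zeta,w\rangle}{m_1}\eta_1 .$$
So the class of $f_S$ determines all the products
$$\langle\nabla_u^i\eta_1,\nabla_u^j\eta_1\rangle=\langle\nabla_u^i\nu_1,\nabla_u^j\nu_1\rangle+\langle S\phi^{(i)},\phi^{(j)}\rangle,$$
and these determine $S$. By Theorem A(2), the map sending $S$ to the matrix $X$ of $f_S$ at $o$ is a continuous injection of $\mathrm{Sym}_p^+$ into itself. Its image is open by invariance of domain.

*Honesty for $p=2$.* By Theorem A(1), $f_S$ is nowhere a composition. Suppose that $f$ and $f_S$ extend isometrically. A unit vector tangent to the extension and normal to $M$ gives unit normals $\xi,\hat\xi$ with equal shape operators. Thus $\langle\xi,a\rangle=\langle\hat\xi,\hat a\rangle$ and $\langle\xi,b\rangle=\langle\hat\xi,\hat b\rangle$. Write $\xi=ra+sb$. By (6.1),
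$$1=\langle\hat\xi,r\hat a+s\hat b\rangle\le|r\hat a+s\hat b|<|ra+sb|=1,$$
which is absurd.

*Existence.* Let $n\ge3$ and $2\le p\le n+2$. Let $\nu_2$ be the normalization of $(1,v,\dots,v^{p-1})\in\mathbb R^p\subset\mathbb R^{n+2}$. Let $\nu_1$ be the normalization of a generic polynomial curve of degree $n+1$ in $\mathbb R^{n+2}$. At $u=v=0$:

* $\langle\nu_1,\nu_2\rangle\ne0$;
* $\nu_1,\nu_1',\nu_1'',\nu_2,\nu_2'$ are independent;
* the projection of $\nu_1$ to $\mathbb R^p$ has nonzero Wronskian.

For nonzero constants $r_1,r_2$ put $H_1=\langle y,\nu_1\rangle-r_1u^2$ and $H_2=\langle y,\nu_2\rangle-r_2v^2$. Near the origin, the equations $H_1=\partial_uH_1=H_2=\partial_vH_2=0$ define an $n$-manifold, immersed by $y$ with normals $\nu_1,\nu_2$. On it,
$$\langle\nu_1',dy\rangle=h_1du,\qquad\langle\nu_2',dy\rangle=h_2dv,\qquad h_i=2r_i-\langle y,\nu_i''\rangle .$$
Its second fundamental forms in the directions $\nu_1,\nu_2$ are $-h_1du^2$ and $-h_2dv^2$. Since $\langle\nu_1,\nu_2\rangle\neq0$, it has rank two, with $\Gamma=\{\nu_1,\nu_1',\nu_2,\nu_2'\}^\perp$. By $(*)$ it is hyperbolic near the origin for generic $r_1,r_2$. Its shared dimension is $p$. ∎

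**Remark 6.1.** The proof of [FF, Theorem 33] asserts that the equation
$$U_1'V_1'+2\tan(u-v)(U_1'-V_1')+4(1-e^{U_1+V_1})=0$$
has only constant solutions $U_1(u),V_1(v)$. With $q=e^{-U_1}$ and $r=e^{-V_1}$ it reads
$$q'r'-2\tan(u-v)(q'r-qr')+4(qr-1)=0 .$$
For every real $s$, this is solved by $q=\cosh s+\sinh s\cos2u$ and $r=\cosh s-\sinh s\cos2v$. So that assertion fails, which accounts for the discrepancy with Theorem B(2).

## 7. Codimension two

Changing the sign of $e_1$, assume $F>0$. Put $\ell=\ln F$ and $\chi=\beta\gamma+FG$. On the trivial bundle $\mathbb R^2$, with $[\sigma,\tau]=\sigma_1\tau_2-\sigma_2\tau_1$, define
$$\begin{gathered}
D_u=\partial_u+\begin{pmatrix}-\ell_u/2&0\\-2\beta&\ell_u/2\end{pmatrix},\qquad
D_v=\partial_v+\begin{pmatrix}\ell_v/2&-2\gamma\\0&-\ell_v/2\end{pmatrix},\\[4pt]
Q=-2\begin{pmatrix}\beta_v-\beta\ell_v&\chi\\4\beta\gamma-\ell_{uv}-\chi&\gamma_u-\gamma\ell_u\end{pmatrix},\qquad Q(\sigma,\tau)=\sigma^\top Q\,\tau .
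\end{gathered}\tag{7.1}$$
The connection $D$ linearizes the Sbrana–Cartan system; compare the Sbrana bundle of [G]. It preserves $[\ ,\ ]$. Multiplying out the matrices shows that its curvature $\mathsf R=D_uD_v-D_vD_u$ satisfies
$$2[\mathsf R\sigma,\tau]=Q(\sigma,\tau)+Q(\tau,\sigma).\tag{7.2}$$

For functions $x,y$ of $(u,v)$ set
$$\sigma=F^{-1/2}(x,F),\qquad\tau=F^{-1/2}(F,y),\qquad P=[\sigma,\tau]=\frac{xy-F^2}{F},$$
$$A=[\sigma,D_u\sigma]=-x_u+\frac{2x(F_u-\beta x)}F,\qquad B=[\tau,D_v\tau]=y_v-\frac{2y(F_v-\gamma y)}F .$$
The equations $D_v\sigma=0$ and $D_u\tau=0$ are equivalent to $x_v=2\gamma F$ and $y_u=2\beta F$. They leave free one function of $u$ and one of $v$. The next statement is thus a factored form of [FF, Theorem 21].

**Proposition 7.1.** *For $p=2$, the solutions of (2.2) with $a,b$ independent correspond bijectively, through $x=|a|^2$ and $y=|b|^2$, to the pairs with $x>0$, $P>0$ and*
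$$D_v\sigma=0,\qquad D_u\tau=0,\qquad AB=2P\,Q(\sigma,\tau).\tag{7.3}$$
*The solution is nondegenerate exactly where $AB\ne0$.*

*Proof.* The first two equations follow at once from (2.2). The recursion in Lemma 3.1 gives $z_{10}=F_u-\beta x$, $z_{01}=F_v-\gamma y$ and
$$z_{11}=F_{uv}-\beta_vx-\gamma_uy-3\beta\gamma F-G(xy-F^2).$$
Hence $F\,Q(\sigma,\tau)=2\det Z$. If $\omega$ is an area form of $N$, then
$$FP=\omega(a,b)^2,\quad FA=2\,\omega(a,a_1)\,\omega(a,b),\quad FB=2\,\omega(b,b_1)\,\omega(a,b),$$
and $\det Z=\omega(a,a_1)\,\omega(b,b_1)$. This proves the third equation and the last assertion.

Conversely, take a plane bundle with a frame $a,b$ such that $|a|^2=x$, $\langle a,b\rangle=F$ and $|b|^2=y$. By the first two equations, there is a unique metric connection with $\nabla_va=\gamma b$ and $\nabla_ub=\beta a$. Its curvature is $G'a\wedge b$ for some function $G'$. By the first part, (7.3) also holds with $G'$ in place of $G$. This replacement changes $Q(\sigma,\tau)$ by $-2F(G'-G)P$, so $G'=G$. ∎

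### Proof of Theorem C

Write $Q_{11}=Q(\sigma,\sigma)$, $Q_{12}=Q(\sigma,\tau)$, $Q_{21}=Q(\tau,\sigma)$ and $Q_{22}=Q(\tau,\tau)$. Use the same subscripts for the forms $Q^u=D_uQ$, $Q^v=D_vQ$ and $Q^{uv}=D_vD_uQ$.

*A closed system.* By (7.2), the conditions $x_{uv}=x_{vu}$ and $y_{uv}=y_{vu}$ read
$$A_v=Q_{11},\qquad B_u=-Q_{22}.\tag{7.4}$$
Take $(x,y,A)$ as unknowns, on the domain $x>0$, $P>0$, $AQ_{12}\ne0$, and put $B=2PQ_{12}/A$. Equations (7.3), (7.4) and the definitions of $A,B$ then express all first derivatives of $(x,y,A)$ as rational functions of $(x,y,A)$. By Proposition 7.1, the solutions of this system are the nondegenerate solutions of (2.2) with $a,b$ independent.

At a fixed point we have $x_{00}=x$, $2x_{01}=x_u$ and $\det X=FA^2/(4P)$. So $(x,y,A)$ are coordinates on an open dense subset of $\{X\in\mathrm{Sym}_2^+:\det Z\ne0\}$. This set is nonempty exactly when $Q\ne0$. By rationality and the Frobenius theorem, $M$ is maximally deformable if and only if $Q\neq0$ and the one remaining integrability condition, $A_{uv}=A_{vu}$, holds identically in $(x,y,A)$.

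*The integrability condition.* With $\lambda=P_u/P$ and $\mu=P_v/P$,
$$D_u\sigma=\lambda\sigma+\frac AP\tau,\qquad D_v\tau=\mu\tau-\frac BP\sigma .$$
Differentiating $AB=2PQ_{12}$ logarithmically and using (7.4), we get
$$\frac{A_u}A=2\lambda+\frac{Q^u_{12}}{Q_{12}}+\frac{3Q_{22}}B,\qquad\frac{B_v}B=2\mu+\frac{Q^v_{12}}{Q_{12}}-\frac{3Q_{11}}A .$$
Set
$$W_0=\frac{Q^{uv}_{12}}{Q_{12}}-\frac{Q^u_{12}Q^v_{12}}{Q_{12}^2},\qquad W_1=Q^u_{11}-\frac{Q_{11}Q^u_{12}}{Q_{12}},\qquad W_2=Q^v_{22}-\frac{Q_{22}Q^v_{12}}{Q_{12}},$$
$$E=\frac{Q_{12}+Q_{21}}P-\frac{3Q_{11}Q_{22}}{AB}.$$
The formulas above, together with $P_{uv}=-[\mathsf R\sigma,\tau]+\lambda\mu P+AB/P$, give
$$2\lambda_v=\frac{3Q_{12}-Q_{21}}P,\qquad\Big(\frac{Q^u_{12}}{Q_{12}}\Big)_v=W_0-\frac{2W_1}A,$$
$$\Big(\frac{Q_{22}}B\Big)_v=\frac{W_2}B-E,\qquad\Big(\frac{Q_{11}}A\Big)_u=\frac{W_1}A+E .$$
Since $Q_{11}Q_{22}-Q_{12}Q_{21}=P^2\det Q$ and $Q_{12}-Q_{21}=\kappa P$, it follows that
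$$\Big(\frac{A_u}A\Big)_v-\Big(\frac{A_v}A\Big)_u=W_0-\kappa+\frac{6P\det Q}{Q_{12}}-\frac{3W_1}A+\frac{3W_2}{2PQ_{12}}\,A .$$
The $W_i$ do not depend on $A$. So this expression vanishes identically if and only if
$$W_1=W_2=0,\qquad(W_0-\kappa)\,Q_{12}+6P\det Q=0.\tag{7.5}$$
By homogeneity, these are identities in arbitrary vectors $\sigma,\tau$. The condition $W_1=0$ says that the covectors $Q^u(\sigma,\cdot)$ and $Q(\sigma,\cdot)$ are linearly dependent for every $\sigma$. The condition $W_2=0$ says the same of $Q^v(\cdot,\tau)$ and $Q(\cdot,\tau)$.

*The case where $Q$ has rank two.* Then $W_1=0$ means $Q^u=rQ$ for a function $r(u,v)$, and so $W_0=r_v$. The last equation of (7.5) forces $Q$ to be a multiple of $[\ ,\ ]$. Thus $Q=\frac\kappa2[\ ,\ ]$, $r=\kappa_u/\kappa$ and $\det Q=\kappa^2/4$. For any such $Q$ we have $W_1=W_2=0$, and the last equation becomes $r_v=-2\kappa$. This is case (I).

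*The case where $Q$ has rank one.* Write $Q=h\,\theta_1\otimes\theta_2$. Then $W_1=W_2=0$ says that $D_u\theta_2$ is a multiple of $\theta_2$ and $D_v\theta_1$ is a multiple of $\theta_1$. After rescaling, both derivatives vanish. Then
$$W_0=(\ln|h|)_{uv}+\frac{(D_vD_u\theta_1)(\sigma)}{\theta_1(\sigma)}.$$
Write $\theta_1=[e,\cdot\,]$, so that $Q(e,\cdot)=0$. By (7.2),
$$(D_vD_u\theta_1)(\sigma)=[e,\mathsf R\sigma]=-\tfrac12Q(\sigma,e)=\tfrac\kappa2\,\theta_1(\sigma).$$
So the last equation of (7.5) becomes $(\ln|h|)_{uv}=\kappa/2$. This is case (II).

*Case (II) occurs.* Take a submanifold of intersection type with shared dimension two, normalized as in §6, and choose signs so that $c=\langle\nu_1,\nu_2\rangle<0$. With $s=1-c^2$ we have $a=(c\nu_2-\nu_1)/s$ and $b=(c\nu_1-\nu_2)/s$, and $e_i$ is the tangent part of $\nu_i'$. This gives
$$\beta=-\frac{c_u}s,\quad\gamma=-\frac{c_v}s,\quad F=-\frac cs,\quad G=c_{uv}+\frac{cc_uc_v}s,\quad Q=\frac{2(\ln|c|)_{uv}}s\begin{pmatrix}c&c^2\\1&c\end{pmatrix}.$$
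So $\det Q=0$. By Theorem B(2), case (II) occurs for every $n\ge3$.

*Case (I) occurs.* Choose distinct positive numbers $c_0,\dots,c_{n+1}$. For $u>v>0$ and $w\in\mathbb R^{n+1}$ put
$$\Phi_i=\Big(\frac1{v+c_i}-\frac1{u+c_i}\Big)^{1/2},\qquad\Phi=(\Phi_1,\dots,\Phi_{n+1}),\qquad H=\Phi_0+\langle w,\Phi\rangle .$$
Each $\Phi_i$ satisfies $(\Phi_i)_{uv}=\rho\,\Phi_i$, where $\rho=1/(4(u-v)^2)$.

The five affine functions $H,H_u,H_v,H_{uu},H_{vv}$ of $w$ are linearly independent. Indeed, divide the $i$-th coefficient of a linear relation by $\Phi_i$. This gives a nontrivial combination of
$$1,\quad(u+c)^{-1},\quad(v+c)^{-1},\quad(u+c)^{-2},\quad(v+c)^{-2}$$
that vanishes at $n+2\ge5$ values of $c$, whereas it has at most four zeros. In the same way, $\Phi,\Phi_u,\Phi_v$ are independent.

Let $M^n$ be the set where $H=H_u=H_v=0$ and $H_{uu}H_{vv}\ne0$. On $M$,
$$\langle\Phi,dw\rangle=0,\qquad\langle\Phi_u,dw\rangle=-H_{uu}\,du,\qquad\langle\Phi_v,dw\rangle=-H_{vv}\,dv .$$
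So $w$ immerses $M$ as a rank two hypersurface with unit normal $\nu=\Phi/r$, where $r=|\Phi|$. On each leaf of $\Gamma$, the functions $H_{uu}$ and $H_{vv}$ are affine and independent. By $(*)$, $M$ is hyperbolic.

With $e_1=r\nu_u$ and $e_2=r\nu_v$ we find
$$\beta=-r_u/r,\qquad\gamma=-r_v/r,\qquad F=r^{-2},\qquad G=rr_{uv}-\rho r^2 .$$
Since $(r^2)_{uv}=0$, the diagonal entries of $Q$ vanish, $\ell_{uv}=4\beta\gamma$, and $\chi=-\rho$. Hence $Q=\frac\kappa2[\ ,\ ]$ with $\kappa=(u-v)^{-2}$. This function satisfies $(\ln\kappa)_{uv}=-2\kappa$. ∎
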